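\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\renewcommand\labelenumi{\rm (\roman{enumi})}
\renewcommand\theenumi{\rm (\roman{enumi})}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{stheorem}[equation]{Theorem}
\newtheorem{sproposition}[equation]{Proposition}
\newtheorem{scorollary}[equation]{Corollary}
\newtheorem{slemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{sexample}[equation]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
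\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\xref}[1]{\textup{\ref{#1}}}

\begin{document}
\title[Non-rational terminal Gorenstein Fano threefolds]
{A simpler proof of Prokhorov's theorem\\ on non-rational terminal Gorenstein\\ Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Prokhorov's theorem on non-rational Fano threefolds of Picard
number one with terminal Gorenstein singularities. In the singular factorial
case, Sarkisov links are replaced by one projection from a tangent space.
\end{abstract}
\maketitle

\section{Introduction}
The rationality of smooth Fano threefolds of Picard number one is, for the
most part, understood \cite{CG}, \cite{Be}, \cite{IP}. The minimal model
program leads to the same question for singular ones. Canonical Gorenstein
singularities are treated in \cite{P04}, \cite{PCS}, \cite{Ci}. For terminal
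Gorenstein singularities the sharpest results are due to Yu.~Prokhorov
\cite{P19}, \cite{P21}. We give a simpler proof of the main theorem
of \cite{P19}, which reads as follows.

\begin{theorem}[{\cite[Th.~1.1]{P19}}]\label{thm:main}
Let $X$ be a non-rational Fano threefold with terminal Gorenstein
singularities and $\Pic(X)\simeq\ZZ$. If $K_X$ does not generate $\Pic(X)$,
then $X$ is
\begin{enumerate}
\renewcommand\labelenumi{\rm (\alph{enumi})}
\item a smooth cubic in $\PP^4$, or
\item a double cover of $\PP^3$ branched in a quartic, or
\item a double Veronese cone $X_6\subset\PP(1,1,1,2,3)$.
\end{enumerate}
If $\Pic(X)=\ZZ\cdot K_X$ and the genus $g=\frac12(-K_X)^3+1$ is at least
$5$, then:
\begin{enumerate}
\item\label{main:va}
$|-K_X|$ embeds $X$ in $\PP^{g+1}$.
\item\label{main:trig}
If $X$ is trigonal, that is, not cut out by quadrics, then it is one of the
varieties of Examples~\xref{ex:5} and~\xref{ex:6}. In each of these two
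families a general member is non-rational, and its only singularity is an
ordinary double point.
\item\label{main:plane}
If $X$ is cut out by quadrics and contains a plane, then $g=6$ and $X$ is the
birational image of a smooth cubic $Y\subset\PP^4$ under the system of
quadrics through a connected reduced curve $\Gamma\subset Y$ of degree $3$ and
arithmetic genus $0$.
\item\label{main:mmp}
If $X$ is cut out by quadrics and contains no plane, then the genus-increasing
construction \eqref{eq:constr} applies to $X$.
\item\label{main:fact}
If $X$ is $\QQ$-factorial, then $g\le6$, or else $X$ is smooth of genus $8$.
\end{enumerate}
\end{theorem}

Conversely, the smooth varieties in (a), (b), (c) are non-rational by
\cite{CG}, \cite{Vo}, \cite{Gr} respectively, and hence so is every variety
described in~\ref{main:plane}. Here, as in \cite{P19}, all non-rationality
statements are quoted.

The main simplification concerns \ref{main:fact}. In \cite{P19} it is deduced
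from two earlier classifications of Sarkisov links, centered at a line in the
smooth locus \cite[\S4]{P15} and at a $\mathrm{cA}_1$-point \cite{P17},
together with the theory of standard conic bundles. We instead project from
the tangent space at a singular point of arbitrary type. This leaves only the
classical smooth case. For \ref{main:va}, a single Hodge index inequality
excludes both base points and hyperellipticity. In \ref{main:plane}, two
linear syzygies give the ideal of $\Gamma$, and no list of curves is needed.
In \ref{main:mmp}, the bound $C^2\ge-2$ for curves on a K3 surface replaces the
study of non-nef contractions and of discriminant curves. The proof of
\ref{main:trig} is a shortened form of the usual computation on a scroll.

No result of \cite{P19}, \cite{P21}, \cite{P15} or \cite{P17} is used, nor are
the classification lists of \cite{JR} and \cite{PCS}. The standard facts that
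we need are stated in Section~\ref{sec:prel}. Assertions (a)--(c) are
Corollary~\ref{cor:index}, and \ref{main:va}--\ref{main:fact} follow from
Theorems~\ref{thm:va}, \ref{thm:trig}, \ref{thm:plane}, \ref{thm:constr}
and~\ref{thm:fact} respectively.

\section{Preliminaries}\label{sec:prel}
\subsection{Set-up}
We work over $\CC$.
\begin{itemize}
\item
$X$ is always a Fano threefold with terminal Gorenstein singularities,
$H:=-K_X$, and $g=\g(X)$ is its genus. Thus $H^3=2g-2$ and $\dim|H|=g+1$.
\item
A linear system is \emph{mobile} if it has positive dimension and no fixed
components. A divisor and its transform on a small modification are denoted by
the same letter. A \emph{birational contraction} is a birational map whose
inverse contracts no divisor.
\item
$\FF[n_0,\dots,n_r]$, where $0\le n_0\le\dots\le n_r$, is the projectivization
of $\bigoplus\OOO_{\PP^1}(n_i)$, with tautological class $\xi$ and fiber $f$.
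Its image under $|\xi|$ is a \emph{scroll} (possibly a cone), and the images of
the fibers are its \emph{generators}. A variety of minimal degree is a linear
space, a quadric, a scroll, the Veronese surface or a cone over it.
\end{itemize}

\subsection{Singularities}
We use the minimal model theory as in \cite{KM}. The singular points of $X$
are isolated hypersurface double points, and a general hyperplane section
through such a point is Du Val \cite[Th.~1.1]{Re}. On a terminal Gorenstein
threefold every $\QQ$-Cartier Weil divisor is Cartier \cite[Lemma~5.1]{Ka}. By
a \emph{$\QQ$-factorialization} we mean a small projective birational morphism
$\tau\colon V\to X$ with $V$ $\QQ$-factorial. It exists \cite[Cor.~4.5]{Ka},
and $V$ is terminal and factorial with $-K_V=\tau^*H$. We write $a(v,X)$ for
the discrepancy of a divisorial valuation $v$; it vanishes only if $v$ is a
divisor on $X$.

\begin{slemma}\label{lem:discr}
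Suppose that $|H|$ is free. Let $X\dashrightarrow Y$ be a birational
contraction to a normal projective variety with $K_Y$ Cartier, and let
$\LLL\subset|-K_Y|$ be the transform of $|H|$. Then $a(v,Y)-v(\LLL)=a(v,X)$ for
all $v$.
\end{slemma}
\begin{proof}
On a common resolution $V$, the divisors $\sum(a(v,Y)-v(\LLL))E_v$ and
$\sum a(v,X)E_v$ are both linearly equivalent to $K_V+\LLL_V$. Both are
exceptional over $Y$, so they coincide.
\end{proof}

\subsection{Fano varieties}
\begin{stheorem}[\cite{Fu}, \cite{Shin}]\label{thm:dP}
Let $H\sim\iota A$ with $A$ Cartier and $\iota\ge2$ maximal. If $\iota\ge3$,
then $X$ is $\PP^3$ or a quadric. If $\iota=2$, then $\dim|A|=A^3+1$, and $X$
is a double Veronese cone for $A^3=1$ and a double cover of $\PP^3$ branched in
a quartic for $A^3=2$, while $A$ is very ample for $A^3\ge3$.
\end{stheorem}

\begin{stheorem}[Fano, Iskovskikh; see {\cite[Ch.~4]{IP}}]\label{thm:smooth}
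If $X$ is smooth, $\Pic(X)=\ZZ\cdot H$, $g\ge7$ and $g\ne8$, then $X$ is
rational.
\end{stheorem}

\subsection{Extremal contractions}\label{ss:mmp}
\begin{stheorem}[\cite{Cu}]\label{thm:Cu}
Let $\varphi\colon V\to V_1$ be a $K$-negative extremal contraction of a
terminal factorial projective threefold. If $V_1$ is a surface, it is smooth.
If $\varphi$ is birational, it contracts a prime divisor $E$, and $V_1$ is
terminal and factorial unless $E\simeq\PP^2$ and $K_V^2\cdot E=1$.
\end{stheorem}

On a $\QQ$-factorialization $V$ of $X$ nef divisors are semiample, and one can
run the $D$-MMP for any divisor $D$ \cite[\S2]{PS}. An extremal ray of $V$ is
either $K$-negative or contracted by $\tau$. Hence a divisorial contraction of
$V$ is $K$-negative, and a small one gives a flop to another
$\QQ$-factorialization of $X$. Running the program over $X$, we can make any
given divisor $\tau$-nef.

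\subsection{Anticanonical divisor}
\begin{stheorem}[cf.\ {\cite[\S\S2.4, 4.1]{IP}, \cite[\S2]{PCS}}]\label{thm:anti}
Let $g\ge5$. A general $S\in|H|$ is a smooth K3 surface, and exactly one of the
following holds.
\begin{enumerate}
\item\label{anti:bs}
$\Bs|H|$ is a $(-2)$-curve $Z\subset S$, and
$\bigl|H|_S\bigr|=Z+|gC|$ for an elliptic pencil $|C|$ with $Z\cdot C=1$. The
image of $X$ in $\PP^{g+1}$ is a surface of minimal degree.
\item\label{anti:hyp}
$|H|$ is free and defines a double cover of a threefold of minimal degree.
\item\label{anti:trig}
$H$ is very ample and the quadrics through $X$ cut out a four-dimensional
scroll. Its generators meet $S$ in plane cubics, the fibers of an elliptic
fibration.
\item\label{anti:quad}
$H$ is very ample and the ideal of $X$ is generated by quadrics.
\end{enumerate}
\end{stheorem}

For the smoothness of $S$ see \cite{Sho}, \cite{Re2}, \cite{Shin}. The four
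cases are those of Saint-Donat \cite[\S\S5--8]{SD} for the pair $(S,H|_S)$; his
plane quintic case needs a curve of degree $0$ and so does not occur. They lift
to $X$ because $H^1(X,nH)=0$ for all $n$, so that the graded ring of $(S,H|_S)$
is the quotient of that of $(X,H)$ by an element of degree one.

\subsection{A rationality criterion}\label{ss:rat}
Recall that $X$ is rationally connected, and that rationally connected curves
and surfaces are rational. Hence a rationally connected threefold is rational
if it has a dominant rational map whose generic fiber is a projective space of
positive dimension. The same holds if the generic fiber is a smooth del Pezzo
surface of degree $\ge5$: over $\CC(t)$ such a surface has a point
\cite[IV.6]{Ko} and is rational \cite[Ch.~IV]{Ma}.

The next statement is not new. It goes back to Fano and Morin (see \cite{CiF})
and, in modern form, to Campana and Flenner \cite{CF}. It is applied to Fano
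threefolds in \cite{P04}, \cite{P19}, \cite{Ci}. We include a proof, based on
the ideas of \cite{Al} and \cite{CF}.

\begin{sproposition}\label{prop:crit}
Let $V$ be a rationally connected projective threefold with terminal
$\QQ$-factorial singularities. Let $\MMM$ be a free linear system on $V$ with
$\dim\MMM\ge4$, such that $M^3>0$ and $K_V+M$ is not pseudoeffective for
$M\in\MMM$. If $V$ is not rational, then $\dim\MMM=4$, and $\MMM$ maps $V$
either birationally onto a smooth cubic, or onto a quadric of rank $3$.
\end{sproposition}

\begin{proof}
The pair $(V,\MMM)$ is terminal. The $(K+\MMM)$-MMP gives a terminal pair
$(U,\MMM_U)$ with a Mori fibration $U\to B$, where $A:=-K_U-M$ is relatively
ample for $M\in\MMM_U$. By \cite[Lemma~1.22]{Al}, the base points of a terminal
linear system on a threefold are isolated smooth points of multiplicity one.
So a general $M\in\MMM_U$ is smooth and lies in the smooth locus of $U$. It is
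big, hence relatively ample.

If $\dim B>0$, the anticanonical class of a general fiber is a sum of two ample
Cartier classes. The fiber is then a conic on which $M$ has degree $1$, or
$\PP^2$, or $\PP^1\times\PP^1$, and $U$ is rational. Thus $B$ is a point, and
$M$ is a del Pezzo surface with $-K_M=A|_M$. Its degree $k$ is at most $4$, as
otherwise a general pencil in $\MMM_U$ makes $U$ rational. So $M$ contains a
$(-1)$-curve $\ell$, and $M\equiv aA$ with $a:=M\cdot\ell$ a positive integer.

As $U$ has Picard number one, Kawamata--Viehweg vanishing and Serre duality
give $H^1(U,D)=0$ for every Weil divisor $D$. Hence all restriction maps
$H^0(U,D)\to H^0(M,D|_M)$ are surjective. Taking $D=M-aA$ we get $M\sim aA$. If
$s$ is the equation of $M$, it follows that
\[
\Bigl(\bigoplus\nolimits_n H^0(U,nA)\Bigr)\big/(s)=\bigoplus\nolimits_n H^0(M,-nK_M),
\qquad \deg s=a.
\]
Lifting generators and relations, we find that for $k=1,2,3,4$ the variety $U$
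is respectively
\[
U_6\subset\PP(1,1,2,3,a),\quad U_4\subset\PP(1^3,2,a),\quad
U_3\subset\PP(1^4,a),\quad U_{2,2}\subset\PP(1^5,a).
\]
Suppose that $a\ge2$ and $(k,a)\ne(1,2)$. Then the equations have degree $\le1$
in $s$; for $(k,a)=(1,3)$ and $(2,2)$ this holds after a linear change of the
two variables of weight $a$. If $s$ does not occur, $U$ is birationally ruled.
If it does, we eliminate it and obtain a weighted projective space or a
quadric. In all these cases $U$ is rational. For $(k,a)=(4,1)$ the projection
$U\dashrightarrow\PP^3$ from the line $\ell$ has linear fibers, so again $U$ is
rational. For $(k,a)=(1,1)$ and $(2,1)$ we have $\dim|M|\le3$.

There remain $(3,1)$ and $(1,2)$, where $\dim|M|=4$ and so $\MMM_U=|M|$. In the
first case $U$ is a cubic, and it is smooth since a cubic with a double point is
rational. In the second, $|M|$ maps $U$ onto $\PP(1,1,2,2)$, a quadric of
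rank~$3$.
\end{proof}

\begin{scorollary}\label{cor:index}
If $X$ is not rational and $H$ is divisible in $\Pic(X)$, then $X$ is of type
\textup{(a)}, \textup{(b)} or \textup{(c)} of Theorem~\xref{thm:main}.
\end{scorollary}
\begin{proof}
By Theorem~\ref{thm:dP} we may assume that $H\sim2A$ with $A$ very ample and
$\dim|A|\ge4$. Apply Proposition~\ref{prop:crit} to $|A|$ on a
$\QQ$-factorialization.
\end{proof}

\section{MMP on weak Fano threefolds}
Call $X$ \emph{admissible} if $g\ge5$, the divisor $H$ is very ample, and
$X\subset\PP^{g+1}$ contains no plane. The Picard number is arbitrary. The
following construction comes from \cite{P05}, \cite{Kal}, \cite{P19}.

\begin{theorem}\label{thm:constr}
For every admissible $X$ there is a diagram
\begin{equation}\label{eq:constr}
\vcenter{\xymatrix{
V_0\ar[d]_{\tau_0}\ar[r]^{\varphi_1}&V_1\ar[d]_{\tau_1}\ar[r]^{\varphi_2}&
\cdots\ar[r]^{\varphi_n}&V_n\ar[d]_{\tau_n}\ar[dr]^{\pi}\\
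X=X_0&X_1&\cdots&X_n&Z}}
\end{equation}
with $n\ge0$, in which the $X_i$ are admissible Fano threefolds with terminal
Gorenstein singularities, the $\tau_i$ are $\QQ$-factorializations, the
$\varphi_i$ are divisorial Mori contractions, and
\[
\rk\Cl(X_{i+1})=\rk\Cl(X_i)-1,\qquad \g(X_{i+1})\ge\g(X_i)+1.
\]
Moreover, $V_n$ has no divisorial Mori contraction, and $\pi$ is a Mori
fibration over a point, $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$.
\end{theorem}

\begin{slemma}\label{lem:step}
Let $V$ be a $\QQ$-factorialization of an admissible $X$, and let
$\varphi\colon V\to V_1$ be a divisorial Mori contraction. Then $V_1$ is a
$\QQ$-factorialization of an admissible $X_1$ with $\g(X_1)>\g(X)$.
\end{slemma}
\begin{proof}
Since $X$ contains no plane, $H^2\cdot D\ge2$ for each prime divisor $D$ on
$V$, in particular for the exceptional divisor $E$. By Theorem~\ref{thm:Cu},
$V_1$ is terminal and factorial. Put $H_1:=-K_{V_1}$ and
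$H':=\varphi^*H_1=H+aE$. Here $a$ is a positive integer, and $a=1$ if
$\varphi(E)$ is a curve.

The only curve on which $H_1$ could be negative is $\varphi(E)$. By Bertini's
theorem, $E\cap S$ is an integral curve on a general K3 surface $S\in|H|$, so
$H\cdot E^2\ge-2$. If $\varphi(E)$ is a curve, then $E\cap S$ dominates it and
\[
H'\cdot(E\cap S)=H^2\cdot E+H\cdot E^2\ge2-2=0.
\]
Thus $H_1$ is nef. The identity $H'^2=H^2+aE\cdot(H+H')$ now gives
\[
H_1^3=H'^2\cdot H\ge H^3+2,\qquad
H_1^2\cdot\varphi(D)=H'^2\cdot D\ge H^2\cdot D\ge2
\]
for every prime divisor $D\ne E$. So the morphism $V_1\to X_1$ to the
anticanonical model is small, and $X_1$ is a terminal Gorenstein Fano threefold
of larger genus without surfaces of degree $1$. The system $|H_1|$ contains the
transform of $|H|$, so it defines a birational map. By
Theorem~\ref{thm:anti} it is very ample on~$X_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\xref{thm:constr}]
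Among all chains of divisorial Mori contractions starting from a
$\QQ$-factorialization of $X$, take one of maximal length $n$. It exists since
each step lowers the Picard number by one. By Lemma~\ref{lem:step} and
Theorem~\ref{thm:Cu} we get \eqref{eq:constr}, where $Z$ is a point, $\PP^1$ or
a smooth rational surface. It remains to show that such a surface has no curve
$C$ with $C^2<0$.

If it has one, then $D:=\pi^*C$ satisfies $-K_{V_n}\cdot D^2=2C^2<0$. This
number is computed on a general anticanonical surface, so flops do not change
it and cannot make $D$ nef. As $D$ is effective, the $D$-MMP reaches a
divisorial contraction after some flops. We obtain a birational contraction
$V_0\dashrightarrow V'$ to a terminal $\QQ$-factorial threefold, which lowers
the Picard number by $n+1$.

We now move the flops to the start of the chain, as in \cite[\S3]{P19}. Let $A$
be the transform on $V_0$ of a general very ample divisor $A'$ on $V'$. It is
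mobile, so the $A$-MMP consists of flops and ends with a $\QQ$-factorialization
$V_0'$ of $X$ on which $A$ is semiample. Since $H^0(V_0',mA)=H^0(V',mA')$ for
all $m$, the map $V_0'\to V'$ is a morphism. The $K$-MMP over $V'$ ends with
$V'$, and by Theorem~\ref{thm:Cu} and Lemma~\ref{lem:step} all its steps are
divisorial. This is a chain of length $n+1$, a contradiction.
\end{proof}

\section{Projective models}
Throughout this section $\Pic(X)=\ZZ\cdot H$ and $g\ge5$, and $S\in|H|$ is
general.

\begin{theorem}\label{thm:va}
The divisor $H$ is very ample.
\end{theorem}

The proof rests on the following inequality. The choice of
$\QQ$-factorialization in it is borrowed from \cite[Proof of Th.~4.1]{P19}.

\begin{slemma}\label{lem:hodge}
Let $F$ be a member of a mobile pencil on $X$ with $(F|_S)^2=0$, and put
$d:=H^2\cdot F$. If $H\sim mF+D$, where $m\ge1$ and $D$ is prime or mobile,
then
\[
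m(2g-2-md)\le d^2.
\]
\end{slemma}
\begin{proof}
Since $F$ is not ample, it is not $\QQ$-Cartier. Take a $\QQ$-factorialization
$\tau\colon V\to X$ on which $-F$ is $\tau$-nef. Then $F$ is negative on some
$\tau$-exceptional curve, and this curve lies in every member of the pencil.
The intersection of two general members is an effective $1$-cycle of degree
$H\cdot F^2=0$, so all its components are $\tau$-exceptional. Hence $F^3\le-1$
on $V$, and
\[
H^2\cdot D=2g-2-md>0,\qquad H\cdot F\cdot D=d,\qquad F^2\cdot D=-mF^3\ge m.
\]
By Bertini's theorem, $D$ is numerically a positive multiple of a prime
divisor. The Hodge index theorem on a resolution of that surface gives
$(H^2\cdot D)(F^2\cdot D)\le(H\cdot F\cdot D)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\xref{thm:va}]
Let $W\subset\PP^{g+1}$ be the anticanonical image of $X$. We must exclude the
first two cases of Theorem~\ref{thm:anti}.

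In case \ref{anti:hyp}, $W$ is not the Veronese cone, for then $H$ would be
divisible by $2$ in $\Cl(X)$ and hence in $\Pic(X)$. So $W$ is a scroll. Let
$F$ be the preimage of a generator. Then $d=2$, and $H-F$ is mobile because
$X\to W$ is finite. The integer $(F|_S)^2$ is non-negative and at most
$4/(2g-2)$ by the Hodge index theorem, so it vanishes. Lemma~\ref{lem:hodge}
gives $2g-4\le4$, a contradiction.

In case \ref{anti:bs}, $W$ is the image of $\FF[a,b]$ with $a+b=g$, so $b\ge3$.
Its generators define a mobile pencil on $X$; let $F$ be a general member. Any
$b$ generators lie in a hyperplane, whereas $Z$ has multiplicity one in every
member of $\bigl|H|_S\bigr|$. Hence $F\not\supset Z$, so $F|_S\sim C$ and
$d=1$. If $a>0$, then $H-F$ is mobile and the lemma gives $2g-3\le1$. If $a=0$,
then $H\sim gF+D$ with $D$ effective and $D|_S=Z$. As $S$ is ample, $D$ is
prime, and the lemma gives $g(g-2)\le1$. Both are impossible.
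\end{proof}

\begin{theorem}\label{thm:trig}
If $X$ is trigonal, then it is as in Example~\xref{ex:5} or~\xref{ex:6}. A
general member of either family is non-rational, and its only singularity is an
ordinary double point.
\end{theorem}

\begin{sexample}\label{ex:5}
Let $W\subset\PP^6$ be the cone over $\PP^1\times\PP^2\subset\PP^5$. A cubic
hypersurface through a generator $\PP^3\subset W$ cuts out this generator and a
residual threefold $X_8\subset\PP^6$. Here $g=5$.
\end{sexample}

\begin{sexample}\label{ex:6}
Let $Y$ be a double cover of $\PP^3$ branched in a quartic, with terminal
singularities, and let $l\subset Y$ be a line, that is, a curve with
$-K_Y\cdot l=2$. Projecting the anticanonical model $Y\subset\PP^{10}$ from the
plane of the conic $l$ gives a threefold $X_{10}\subset\PP^7$. Here $g=6$.
\end{sexample}

\begin{proof}[Proof of Theorem~\xref{thm:trig}]
We use Iskovskikh's method, as do \cite{PCS} and \cite{P19}. The scroll of
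Theorem~\ref{thm:anti}\ref{anti:trig} is the image of
$\FF=\FF[n_0,\dots,n_3]$ with $\sum n_i=g-2$. Choose coordinates
$t_0,t_1\in H^0(f)$ and $x_i\in H^0(\xi-n_if)$. The transform
$\hat X\subset\FF$ of $X$ has $\hat X\cdot\xi^2\cdot f=3$ and
$\hat X\cdot\xi^3=2g-2$, so $\hat X\sim3\xi-(g-4)f$. Its equation is
\begin{equation}\label{eq:cubic}
\sum a_{ijk}(t)\,x_ix_jx_k=0,\qquad \deg a_{ijk}=n_i+n_j+n_k-(g-4).
\end{equation}
Since $X$ has no morphism onto $\PP^1$, we have $n_0=0$. By \eqref{eq:cubic}
the vertex of the scroll lies in $X$. It misses $S$, because the cubic curves
on $S$ are disjoint. So the vertex is a point, that is, $n_1>0$.

The morphism $\hat X\to X$ is an isomorphism outside the curve
$C=\{x_1=x_2=x_3=0\}$. Hence the hypersurface $\hat X$ is normal and terminal,
and its singularities are isolated. Smoothness at the generic point of $C$
forces some monomial $x_0^2x_i$ to occur in \eqref{eq:cubic}. Thus $n_3\ge g-4$
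and
\[
\FF=\FF[0,1,1,g-4].
\]
Some monomial without $x_3$ also occurs, so $g\le7$. For $g=5$ we have
$\hat X+f\sim3\xi$, which is Example~\ref{ex:5}. For $g=6,7$ the monomial
$x_0^2x_3$ has a non-zero constant coefficient.

Let $g=6$. Setting $x_3=1$ identifies $\FF\setminus\{x_3=0\}$ with the
complement of $\{t_0=t_1=0\}$ in the space $\PP(1,1,1,1,2)$ with coordinates
$t_0,t_1,x_1,x_2,x_0$. The sections of $\xi$ and of $3\xi-2f$ become exactly
the forms of degree $2$ and $4$ that vanish on $l=\{t_0=t_1=x_0=0\}$. So
\eqref{eq:cubic} defines a double cover $Y\supset l$ of $\PP^3$ branched in a
quartic, and $X$ is its image under the system $\LLL\subset|-K_Y|$ of divisors
through $l$. Since $Y\cap\{t_0=t_1=0\}$ is a curve, $Y$ is normal and
$X\dashrightarrow Y$ is a birational contraction. If $v$ is exceptional over
$Y$, then either $a(v,X)>0$, or $v$ is a divisor on $X$ and so is centered in
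$\Bs\LLL$. By Lemma~\ref{lem:discr}, $Y$ is terminal. This is
Example~\ref{ex:6}.

Let $g=7$. The equation is $x_3Q+\lambda_1\lambda_2\lambda_3=0$, where the
$\lambda_i$ are linear forms in $x_1,x_2$ with constant coefficients and
$Q\in H^0(2\xi)$ has no zero on $C$. No two $\lambda_i$ are proportional, since
otherwise $\hat X$ would be singular along a curve $\{x_3=\lambda_i=Q=0\}$. The
surfaces $\{x_3=\lambda_i=0\}$ map to three distinct planes $R_i\subset X$.
Away from $C$ the variety $\hat X$ is smooth along these surfaces, and near the
vertex $R_1-R_2$ is the divisor of $\lambda_1/\lambda_2$. So $R_1-R_2$ is a
Cartier divisor of degree $0$, whence $R_1\sim R_2$. But $R_1$ and $R_2$ cut
out distinct $(-2)$-curves on $S$, a contradiction.

Finally, let $g=5$ or $6$. By the above identifications, a general member of
the family comes from a general equation \eqref{eq:cubic}. These equations have
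base locus $C$, so $\hat X\setminus C$ is smooth. The terms $x_0^2x_i$ have
constant coefficients, so $\hat X$ is also smooth along $C$, and $C$ has normal
bundle $\OOO(-1)^{\oplus2}$. Thus the anticanonical model $X$ has just one
ordinary double point. For $g=6$ it is birational to a smooth $Y$, which is not
rational \cite{Vo}. For $g=5$, \eqref{eq:cubic} is a general quadratic form in
$x_0,t_0,t_1$ with diagonal entries of degrees $1,3,3$ in $x_1,x_2,x_3$. It
defines a standard conic bundle over $\PP^2$ with discriminant of degree $7$,
and such a threefold is not rational \cite[Th.~4.9]{Be}.
\end{proof}

\section{Fano threefolds containing a plane}
\begin{theorem}\label{thm:plane}
Let $X\subset\PP^{g+1}$, $g\ge5$, be anticanonically embedded and cut out by
quadrics. If $X$ contains a plane $\Pi$ and is not rational, then $g=6$ and the
projection from $\Pi$ maps $X$ birationally onto a smooth cubic
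$Y\subset\PP^4$. The inverse map is given by all quadrics through a connected
reduced curve $\Gamma\subset Y$ of degree $3$ and arithmetic genus $0$.
\end{theorem}

\begin{proof}
The first step is the same as in \cite[\S5]{P19} and \cite[\S4]{Ci}. In every
$\PP^3\supset\Pi$, the residual to $\Pi$ in $X\cap\PP^3$ is defined by linear
equations. So the projection from $\Pi$ has linear fibers, and
by~\ref{ss:rat} it is birational onto its image $Y\subset\PP^{g-2}$. In
particular $g\ge6$. Since $X$ has embedding dimension $\le4$, the ideal of
$\Pi$ is locally generated by two elements, and its blowup is small. Let $V$ be
a $\QQ$-factorialization of the normalized blowup. On $V$ the projection is
given by a free system of divisors $M\sim H-\Pi$, and $K_V+M\sim-\Pi$. By
Proposition~\ref{prop:crit}, $g=6$ and $Y$ is a smooth cubic
$\{G(y_0,\dots,y_4)=0\}$.

The map $X\dashrightarrow Y$ is a birational contraction, so the transform
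$\LLL\subset|-K_Y|$ of $|H|$ is a system of quadrics. Take coordinates
$x_0,x_1,x_2,y_0,\dots,y_4$ on $\PP^7$ with $\Pi=\{y=0\}$. The inverse of the
projection is then the restriction to $Y$ of a map
\[
\Psi=(q_0:q_1:q_2:hy_0:\dots:hy_4)\colon\PP^4\dashrightarrow\PP^7,
\]
where $h(y)$ is linear and the $q_i(y)$ are quadratic. A bar will denote
restriction to the hyperplane $\{h=0\}$. The forms $\bar q_i$ are linearly
independent, because $X$ spans $\PP^7$. Define the scheme
\[
\Gamma:=\{h=q_0=q_1=q_2=0\}\subset\PP^4.
\]

\begin{slemma}\label{lem:minors}
The $\bar q_i$ have no common factor, and they are the maximal minors of a
$2\times3$ matrix of linear forms. Moreover, $\Gamma\subset Y$.
\end{slemma}
\begin{proof}
Suppose that the $\bar q_i$ have a common factor $\bar m$, necessarily linear.
On a general hyperplane $\{h=\lambda m\}$ all components of $\Psi$ are
divisible by $m$, so $\Psi$ embeds this hyperplane linearly. Then $X$ contains
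an integral cubic surface in some $\PP^3$. Being cut out by quadrics, $X$
contains this $\PP^3$, which is absurd.

There are $(g-2)(g-3)/2=6$ independent quadrics through $X$. Each has the form
$\sum l_i(y)x_i+q(y)$, and its vanishing on $\Psi(Y)$ means that
\[
\sum l_iq_i+hq=cG,\qquad c\in\CC.
\]
If $c$ were always zero, $X$ would contain the fourfold $\Psi(\PP^4)$. Hence
$G\in(h,q_0,q_1,q_2)$, that is, $\Gamma\subset Y$.

The quadrics with $c=0$ form a space of dimension $5$, and each of them gives a
linear syzygy $\sum\bar l_i\bar q_i=0$. This syzygy is zero only if $l_i=c_ih$
and $q=-\sum c_iq_i$ for some constants $c_0,c_1,c_2$. So there are $5-3=2$
linearly independent linear syzygies. They are not proportional over the field
of rational functions: otherwise both would be multiples of a constant vector,
and the $\bar q_i$ would be dependent. Their cross product is therefore a
non-zero vector of quadrics proportional to $(\bar q_0,\bar q_1,\bar q_2)$. The
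ratio is constant, as the $\bar q_i$ are coprime.
\end{proof}

By the Hilbert--Burch theorem the ideal $(\bar q_0,\bar q_1,\bar q_2)$ is
saturated and has a resolution
\[
0\longrightarrow\OOO_{\PP^3}(-3)^{\oplus2}\longrightarrow
\OOO_{\PP^3}(-2)^{\oplus3}\longrightarrow\mathscr I_\Gamma\longrightarrow0 .
\]
Thus $\Gamma$ is a connected Cohen--Macaulay curve of degree $3$ and arithmetic
genus $0$, and $\LLL$ consists of all quadrics through it.

It remains to see that $\Gamma$ is reduced at the generic point of each
component $\Gamma_0$. A hyperplane section of a smooth cubic has isolated
singularities. So the local ring of $Y$ at $\Gamma_0$ has regular parameters
$h,t$, in which $\Gamma$ has ideal $(h,t^n)$. Let $v$ be the valuation given by
blowing up $(h,t)$. Then $a(v,Y)=1=v(\LLL)$, so by Lemma~\ref{lem:discr} it is
a divisor on $X$. If $n\ge2$, the residues at $v$ of the functions $q_i/h$ lie
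in $\CC(\Gamma_0)$. By the formula for $\Psi$, the center of $v$ on $X$ then
has dimension $\le1$. Hence $n=1$, and Theorem~\ref{thm:plane} follows.
\end{proof}

\section{$\QQ$-factorial Fano threefolds}
Together with Theorem~\ref{thm:smooth}, the following result gives
Theorem~\ref{thm:main}\ref{main:fact}.

\begin{theorem}\label{thm:fact}
If $X$ is $\QQ$-factorial and singular, $\Pic(X)=\ZZ\cdot H$ and $g\ge7$, then
$X$ is rational.
\end{theorem}

For a $\mathrm{cA}_1$-point, the projection used below underlies the Sarkisov
links of \cite{P17}. Factoriality enters only through Mukai's
indecomposability property \cite{Mu}: since $\Cl(X)=\ZZ\cdot H$,
\begin{equation}\label{eq:prime}
\text{every hyperplane section of $X$ is a prime divisor.}
\end{equation}
In particular, on no birational model of $X$ can the transform of a hyperplane
section contain the sum of general members of two mobile systems.

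\begin{proof}
Assume that $X$ is not rational. By Theorems~\ref{thm:va} and~\ref{thm:trig},
the ideal of $X\subset\PP^{g+1}$ is generated by quadrics.

\subsection*{Set-up}
Let $P\in X$ be a singular point and $\Lambda\simeq\PP^4$ the embedded tangent
space at $P$. Let $\tilde X\to X$ be the blowup of $P$, with exceptional Cartier
divisor $E$; then $E^3=2$. We need nothing about the singularities of
$\tilde X$. The hyperplanes through $P$ and through $\Lambda$ give linear
systems
\[
\TTT\subset|H-E|,\quad\dim\TTT=g,\qquad\quad
\MMM\subset|H-2E|,\quad\dim\MMM=g-4
\]
on $\tilde X$, and $\TTT$ is free.

\begin{slemma}\label{lem:miss}
A general member of $\TTT$ is disjoint from $\Bs\MMM$.
\end{slemma}
\begin{proof}
Take coordinates $x_0$, $x=(x_1,\dots,x_4)$, $y=(y_1,\dots,y_{g-3})$ with
$P=\{x=y=0\}$ and $\Lambda=\{y=0\}$. The ideal of $X$ is generated by quadrics
$x_0y_j-q_j(x,y)$, one for each $j$, and by quadrics $r_k(x,y)$. So
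$X\cap\Lambda$ is the cone $\{q_j(x,0)=r_k(x,0)=0\}$ with vertex $P$. By
\eqref{eq:prime} it contains no surface, so it consists of $P$ and finitely
many lines. On $E\subset\PP^3$ the forms $r_k(x,0)$ vanish, and the section
$y_j$ of $H-2E$ restricts to $q_j(x,0)$. Hence $\Bs\MMM$ is the union of the
proper transforms of these lines. Each of them has degree $0$ with respect to
$H-E$.
\end{proof}

Let $V\to\tilde X$ be a resolution on which the mobile part of $\MMM$ is free,
and let $\Phi\colon V\to Y\subset\PP^{g-4}$ be the morphism it defines onto its
image. Let $T$ and $M$ be general members of the two free systems on $V$. By
Lemma~\ref{lem:miss}, products involving $T$ can be computed on $\tilde X$:
\begin{equation}\label{eq:num}
T^3=2g-4,\qquad T^2\cdot M=2g-6,\qquad T\cdot M^2=2g-10.
\end{equation}
A general hyperplane section of $X$ through $P$ is a K3 surface with one Du Val
point. Its minimal resolution $T_0$ dominates its blowup at $P$. Hence $T|_T$
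and, by Lemma~\ref{lem:miss}, $M|_T$ are pullbacks of nef and big divisors
under $T\to T_0$, while $K_T=(K_V+T)|_T$ is exceptional over $T_0$. Therefore
\begin{equation}\label{eq:K3}
(K_V+T)\cdot T^2=(K_V+T)\cdot T\cdot M=0,\qquad h^0(T,2M|_T)=4g-18.
\end{equation}
In particular $(K_V+M)\cdot T^2=-2$, so $K_V+M$ is not pseudoeffective.

\subsection*{The image of the projection}
Since $T\cdot M^2>0$, we have $\dim Y\ge2$. Suppose that $Y$ is a surface, and
let $\gamma$ be a general fiber of $\Phi$. Then $(T\cdot\gamma)\deg Y=2g-10$.
If $T\cdot\gamma=1$, the generic fiber is a projective line and $X$ is
rational. Otherwise $Y$ has minimal degree $g-5\ge2$. Its hyperplane class is
then a sum of two mobile classes, contrary to \eqref{eq:prime}. Hence $M^3>0$.

Let $g\ge8$. By \eqref{eq:prime} again, $Y$ is not a quadric of rank $3$. So by
Proposition~\ref{prop:crit}, $g=8$ and $\Phi$ is birational onto a smooth
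cubic. In this case $h^0(V,2M)=15$.

Let $g=7$. Then $Y=\PP^3$, and $M^3\ge2$ since $X$ is not rational. The Hodge
index theorem on $M$ and \eqref{eq:num} give
\[
8M^3=(T^2\cdot M)\,M^3\le(T\cdot M^2)^2=16.
\]
So equality holds: $M^3=2$ and $T|_M\equiv2M|_M$. By \eqref{eq:K3},
$K_V\cdot M^2=\frac12K_V\cdot T\cdot M=-4$. Thus $(K_V+2M)\cdot M^2=0$, and the
preimage of a general line is an elliptic curve. The Stein factorization of
$\Phi$ is therefore a double cover branched in a quartic. So
$\Phi_*\OOO_V=\OOO\oplus\OOO(-2)$ and $h^0(V,2M)=11$.

\subsection*{A reducible hyperplane section}
In both remaining cases $h^0(V,2M)=4g-17$. By \eqref{eq:K3} there is a non-zero
section $s\in H^0(V,2M-T)$. Also, in both cases the coordinates $z_j$ of
$\PP^{g-4}$ form a basis of $H^0(V,M)$. Let $N\subset H^0(V,T)$ be the
$(g+1)$-dimensional space defining $\TTT$. It contains the sections $y_j=ez_j$,
where $0\ne e\in H^0(V,T-M)$. Then $h:=se$ is a non-zero linear form in $z$,
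and $sN\subset H^0(V,2M)$ contains every $hz_j$.

The quadratic forms in $z$ have codimension $1$ in $H^0(V,2M)$ for $g=7$ and
fill it for $g=8$. So those lying in $sN$ form a space of dimension at least $7$
and $9$ respectively. Restricting them to $\{h=0\}$, we get at least $3$
independent conics in $\PP^2$ for $g=7$, and $4$ independent quadrics in $\PP^3$
for $g=8$. The products of two linear forms make up a closed cone of
codimension $1$ among conics and of codimension $3$ among quadric surfaces.
Hence in both cases one of the restrictions is a non-zero product $l_1l_2$. As
$sN$ contains all $hz_j$, we conclude that
\[
(l_1+\alpha h)(l_2+\beta h)\in sN\qquad\text{for all }\alpha,\beta\in\CC.
\]
For general $\alpha,\beta$ the corresponding member of $\TTT$ contains general
members of two mobile pencils. This contradicts \eqref{eq:prime} and proves
Theorem~\ref{thm:fact}.
\end{proof}

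\end{document}
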